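\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{corollaryintro}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\kloc}{\kappa_f^{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Arbitrary isolated singularities, smooth fillings and the sign of the BCOV coefficient}
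\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study projective Calabi--Yau degenerations of relative dimension $n\geq 3$, with smooth total space and isolated singularities of any type. We prove that a birational smooth filling can only exist if there is a single singular point and this point is not log canonical. The point then determines the Euler characteristic of the fibers, and gives equality in Hertling's variance inequality. Cones show that this exception occurs. We also prove that the local BCOV coefficient of Eriksson and Freixas i Montplet has sign $(-1)^{n+1}$ if the minimal spectral number is at least $2$, or at least $3/2$ for a double point. This does not use Hertling's conjecture, which is now known to be false. For singularities that do satisfy Hertling's inequality, we lower the known threshold from $3/2$ to $1+1/n$.
\end{abstract}

\maketitle
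\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The smooth filling problem}

Friedman's filling problem asks when a family of smooth varieties over a punctured disc can be completed by a smooth fiber. For Calabi--Yau manifolds of dimension at least three, the monodromy does not decide the question. We study how the answer depends on the singularities of a given central fiber.

\subsubsection{} A \emph{degeneration} of dimension $n$ is a flat projective morphism of complex manifolds $f\colon X\to\D$ whose fibers $X_t$, $t\neq0$, are Calabi--Yau $n$-folds. The latter are connected compact K\"ahler manifolds with trivial canonical bundle. As in \cite[\S 6.1]{EF}, a \emph{birational smooth filling} consists of an integer $m\geq1$ and a proper submersion $Y\to\D$ with Calabi--Yau fibers, such that $Y_s$ is bimeromorphic to $X_{s^m}$ for every $s\neq0$.

Obstructions to fillings were found by Voisin \cite{Voi} and Lunardon--Nicaise \cite{LN} for ordinary double points, and by Wang \cite{Wang} for threefolds. Eriksson and Freixas i Montplet \cite{EF} showed that the leading coefficient $\kappa_f$ in the asymptotics of the BCOV invariant vanishes if a birational smooth filling exists. They deduced that there is none for several classes of terminal singularities, among them the ADE and the terminal Brieskorn--Pham singularities.

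\subsubsection{} Our first result makes no assumption on the type of the singular points. For an isolated hypersurface singularity $f$ of dimension $n$, let $\lambda_1,\dots,\lambda_\mu\in(0,n+1)$ be the spectral numbers and $\lmin$ the least of them. Following \cite{EF}, put
\[
V_f=\frac1\mu\sum_j\Bigl(\lambda_j-\frac{n+1}2\Bigr)^2,\qquad
\beta_f=\frac1\mu\sum_j\widetilde B_2(\lambda_j),
\]
where $\widetilde B_2(x)=\{x\}^2-\{x\}+\frac16$. We write $Z_{\mathrm{top}}$ for the local topological zeta function of Denef and Loeser \cite{DL}.

\begin{theoremintro}\label{thm:A}
Let $f\colon X\to\D$ be a degeneration of dimension $n\geq3$, such that $X_0$ is singular and has only isolated singularities. Suppose that $f$ admits a birational smooth filling.
\begin{enumerate}
\item The fiber $X_0$ has exactly one singular point. This point is not log canonical, that is, $\lmin<1$.
\item The germ of $f$ at this point satisfies
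\[
\chi(X_0)=(-1)^{n+1}\frac{6\mu\beta_f}{1-\lmin},\qquad
Z_{\mathrm{top}}(\sigma)=\frac{\lmin\,\chi(X_0)}{\sigma+\lmin}-\frac{\chi(X_0)-1}{\sigma+1}.
\]
\item Its variance is $V_f=(n+1-2\lmin)/12$.
\end{enumerate}
\end{theoremintro}

\begin{corollaryintro}
A degeneration of dimension $n\geq3$ with isolated singularities has no birational smooth filling if $X_0$ has two or more singular points, whatever their type. The same holds if $X_0$ has a log canonical singular point.
\end{corollaryintro}

\subsubsection{} The main content lies beyond the log canonical case. There $X_0$ is uniruled, so it is not birational to the central fiber of any filling. Fillings do occur in this range. If $F(x_1,\dots,x_{n+1})$ defines a smooth projective hypersurface of degree $n+2$, then $F+tx_0^{n+2}=0$ has smooth total space and becomes trivial over $\D^\times$ after a base change. The same is true of the family of quintics
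\[
x_0x_1^4+x_2^5+x_3^5+x_4^5+tx_0^5=0 .
\]
For $n=3$, the triple $(\lmin,\chi(X_0),6\mu\beta_f)$ equals $(\frac45,56,\frac{56}5)$ in the first example and $(\frac{17}{20},-8,-\frac65)$ in the second, in agreement with the theorem.

\subsubsection{} To prove Theorem \ref{thm:A}, we show that $X$ is birational to a cyclic quotient of a smooth family. We then count the singular points by means of Batyrev's McKay correspondence \cite{Bat}. The idea of obstructing fillings by motivic invariants is taken from \cite{LN}. Zeta functions of equivariant models were studied by Halle and Nicaise \cite{HN}.

\subsection{The sign of the local BCOV coefficient}

By \cite[\S 6.4]{EF}, the local contribution of an isolated singularity to $\kappa_f$ is given by
\begin{equation}\label{eq:kappa}
(-1)^{n+1}\frac{\kloc}{\mu}=\frac{n-1}{24}-\frac12V_f+\frac12\beta_f .
\end{equation}
It is proven in \cite[\S 7.1]{EF} that this is positive if $\lmin>3/2$ and $f$ satisfies the inequality conjectured by Hertling \cite{Her},
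\begin{equation}\label{eq:hertling}
V_f\leq\frac{n+1-2\lmin}{12}.
\end{equation}

\subsubsection{} Becerra, Katzarkov and Lupercio have since disproved \eqref{eq:hertling}, see \cite{BKL1,BKL2,JKSY}. Both sides are additive under Thom--Sebastiani sums, so there are counterexamples with arbitrarily large $\lmin$. The hypothesis is therefore a restriction in every range. Our second result removes it when $\lmin\geq2$ and for double points, and lowers the threshold when it is kept.

\begin{theoremintro}\label{thm:B}
Let $f\colon(\C^{n+1},0)\to(\C,0)$ have an isolated singularity, with $n\geq3$, and let $r$ be the rank of its Hessian at the origin. Then
\[
(-1)^{n+1}\kloc>0
\]
in each of the following cases:
\begin{enumerate}
\item $\lmin\geq2$;
\item $r\geq1$ and $\lmin\geq3/2$;
\item $r\geq2$;
\item $\lmin>1+1/n$ and \eqref{eq:hertling} holds, as it does if $f$ is quasi-homogeneous.
\end{enumerate}
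\end{theoremintro}

Case (3) is that of the double suspensions $g+u^2+v^2$. In \cite{EF} it required $g$ to be quasi-homogeneous or to satisfy the secondary higher Durfee--Saito conjectures. In case (4) the threshold cannot be replaced by $1$, by the example in \cite[\S 7.6]{EF}.

\subsubsection{} We estimate the terms of \eqref{eq:kappa} separately. For $V_f$ we start from Hertling's description of the isomonodromic tau function along the caustic \cite{Her}, and combine it with a Bogomolov type inequality. For $\beta_f$ we use L\^e's carrousel \cite{Le}.

\subsubsection{} Both results stop short of a complete answer. Theorem \ref{thm:A} gives necessary conditions only, and we do not know whether the exceptional point must be semi-quasi-homogeneous. Theorem \ref{thm:B} does not decide the sign for singularities of multiplicity at least three which violate \eqref{eq:hertling} and have $3/2<\lmin<2$.

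\section{Smooth fillings and cyclic quotients}

In this section we prove Theorem \ref{thm:A}. Let $f\colon X\to\D$ be a degeneration of dimension $n\geq3$ such that $X_0$ has exactly $k\geq1$ singular points. Then $X_0$ is normal and connected, hence integral. It follows that $K_{X/\D}$ is trivial, and we fix a generator $\omega$.

\subsection{Holomorphic forms}

The following lemma will show that any filling is projective.

\begin{lemma}\label{lem:strict}
We have $h^{p,0}(X_t)=0$ for $0<p<n$ and $t\neq0$.
\end{lemma}

\begin{proof}
Suppose that $h^{p,0}\neq0$. By Serre duality and conjugation, the product $H^{p,0}\otimes H^{n-p,0}\to H^{n,0}$ is onto. Over $\D^\times$, let $\mathbb W$ be the image of the cup product $R^pf_*\Q\otimes R^{n-p}f_*\Q\to R^nf_*\Q$.

Since the singularities are isolated, the two factors have trivial monodromy, and so does $\mathbb W$. These three polarized variations of Hodge structure therefore extend over $\D$ \cite{Sch}. At the origin, the cup product is still a surjective morphism of Hodge structures onto $\mathbb W$. After shrinking $\D$, we thus find relative holomorphic forms $\alpha,\alpha'$ on $X\setminus X_0$, of degrees $p$ and $n-p$, with two properties. Their fiberwise $L^2$-norms are bounded above, and that of $\alpha\wedge\alpha'$ is bounded below by a positive constant.

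By the upper bound, $\alpha$ and $\alpha'$ extend to the locus where $f$ is smooth. For $j<n$ the sheaf $\Omega^j_{X/\D}$ has a Koszul resolution of length $j$, so its depth is at least $2$. Hence $\alpha$ and $\alpha'$ extend to sections of these sheaves over $X$. The map $\Omega^n_{X/\D}\to K_{X/\D}$ vanishes at a critical point, so $\alpha\wedge\alpha'=a(t)\,\omega$ with $a(0)=0$. The lower bound now gives $\|\omega|_{X_t}\|^2\geq C|t|^{-2}$. This contradicts the local integrability of $|dt\wedge\omega|^2$ on $X$.
\end{proof}

\subsection{Descent of a filling}

From now on we assume that $f$ has a birational smooth filling $Y\to\D$. The numbers $h^{p,0}$ are bimeromorphic invariants, and are constant in families of compact K\"ahler manifolds. By Lemma \ref{lem:strict}, they vanish on the fibers of $Y$ for $p=1,2$. So $Y_0$ is projective, and its line bundles extend to a neighborhood. After shrinking the disc, $Y\to\D$ is projective.

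\subsubsection{} We first pass to algebraic families.

\begin{lemma}\label{lem:algebraic}
After replacing $m$ by a multiple, there exist:
\begin{enumerate}
\item a smooth affine curve $B$, with an \'etale function $t$ that has a single zero, denoted by $0$;
\item a flat projective morphism $\cX\to B$ with central fiber $X_0$, where $\cX$ is smooth and $K_\cX$ is trivial;
\item a smooth projective morphism $\cY\to B'=\{s^m=t\}\subset B\times\mathbb A^1$ with central fiber $Y_0$, where $K_\cY$ is trivial;
\item a birational map $\cX'=\cX\times_BB'\dashrightarrow\cY$ over $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families $X$ and $Y$ are induced by holomorphic maps from the disc to Hilbert schemes $H$ and $H'$. The graphs of birational maps between smooth members of $H$ and $H'$ are parametrized by countably many quasi-projective varieties over $H\times H'$. For one of these, say $T$, the image in $H\times H'$ contains $([X_{s^m}],[Y_s])$ for uncountably many $s$. The image is constructible, so it contains the generic point of this arc. By Puiseux's theorem, after enlarging $m$ the generic point lifts to $T(\C((s)))$. The lift extends to a $\C[[s]]$-point of a projective closure $\overline T$ of $T$ over $H\times H'$.

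We now have compatible points of $H(\C[[t]])$, $H'(\C[[s]])$ and $\overline T(\C[[s]])$. Since $\C[[s]]=\bigoplus_{j<m}s^j\C[[t]]$, they form a solution in $\C[[t]]$ of a system of polynomial equations over $\C[t]$. By \cite{Art}, it can be approximated to any order by a solution in algebraic power series. If the order is large, the generic point stays in $T$, and both families are unchanged modulo $t^2$. In particular, the first total space is smooth along $X_0$. After shrinking $B$, this gives everything except the claims on canonical bundles.

These bundles are trivial on the central fibers, hence numerically trivial on the nearby ones. The nearby fibers carry a nonzero holomorphic $n$-form, by deformation invariance for $\cY$ and birational invariance for $\cX$. Thus their canonical bundles are trivial. The central fibers being integral, $K_\cX$ and $K_\cY$ are trivial after shrinking $B$ again.
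\end{proof}

The invariants in parts (1) and (2) of Theorem \ref{thm:A} only depend on $X_0$, so we may compute them on $\cX$.

\subsubsection{} Let $G$ be the Galois group of $B'\to B$, with generator $\gamma\colon s\mapsto e^{2\pi i/m}s$. It acts on $\cX'$, and hence birationally on $\cY$.

\begin{lemma}\label{lem:regular}
The action of $G$ on $\cY$ is regular.
\end{lemma}

\begin{proof}
We use that a birational map between smooth minimal models over a base is an isomorphism in codimension one \cite[Theorem 3.52]{KM}. This applies to the generic fibers of $\cX'$ and $\cY$, whose Picard groups are thereby identified. It also applies to $\gamma\colon\cY\dashrightarrow\cY$, viewed over $B$.

Let $L$ be an ample line bundle on $\cY$. The variety $\cX'$ has isolated hypersurface singularities and dimension at least four, so it is locally factorial \cite[XI, 3.14]{SGA2}. Hence the restriction of $L$ to the generic fiber extends to a line bundle $L'$ on $\cX'$. Since $\gamma$ acts trivially on $X_0\subset\cX'$, the bundle $\gamma^*L'\otimes L'^{-1}$ is trivial on $X_0$. It is therefore numerically trivial on the generic fiber. As $h^{0,1}=0$, it is torsion there.

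After replacing $L$ by a power, its strict transform under $\gamma$ thus differs from $L$ by a combination of fibers, and is relatively ample. An isomorphism in codimension one which takes a relatively ample bundle to a relatively ample bundle is an isomorphism.
\end{proof}

\subsubsection{}\label{sss:crepant} Let $\Omega_\cX$ and $\Omega_\cY$ generate the canonical bundles. The pull-back of $\Omega_\cX$ to $\cY$ is regular. After shrinking $B$, it equals $s^{mc-1}\Omega_\cY$ up to a unit, for some $c>0$ with $mc\in\mathbb Z$. Then $t^\sigma\Omega_\cX$ pulls back to a unit times $s^{m(\sigma+c)-1}\Omega_\cY$. For every $\sigma\in\Q$, the pair $(\cX,-\sigma X_0)$ is therefore crepant birational over $B$ to the quotient by $G$ of the pair
\[
\bigl(\cY,\,(1-m(\sigma+c))\,Y_0\bigr).
\]
By \cite[Proposition 5.20]{KM}, it is klt exactly when $\sigma>-c$. We conclude that
\begin{equation}\label{eq:c}
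c=\lct(\cX,X_0)\leq1 .
\end{equation}

\subsection{Stringy invariants}

Write $E(\,\cdot\,)\in\mathbb Z[u,v]$ for the Hodge--Deligne polynomial, and $q=uv$. Consider a klt pair and a log resolution, with divisors $E_i$ of log discrepancies $a_i$. The stringy $E$-function of the pair is
\[
\sum_IE(E_I^\circ)\prod_{i\in I}\frac{q-1}{q^{a_i}-1},\qquad E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i .
\]
It does not depend on the resolution, so it is invariant under proper crepant birational maps \cite{Bat}.

\subsubsection{} The McKay correspondence equates the stringy function of a quotient pair with an orbifold sum, see \cite[\S\S 6--7]{Bat} and \cite{Yas}. We need the following case. For an integer $a\geq1$, the quotient of $(\cY,(1-a)Y_0)$ has stringy function
\[
E\bigl((\cY\setminus Y_0)/G\bigr)+\frac{q-1}{q^a-1}\sum_{j=0}^{m-1}q^{aj/m}P_j,\qquad
P_j=\sum_Fq^{\age(\gamma^j,F)}E(F).
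\]
Here $F$ runs over the connected components of $Y_0^{\gamma^j}/G$. The age is the sum of the numbers $\theta_1,\dots,\theta_n\in[0,1)$ such that $\gamma^j$ acts on the tangent space of $Y_0$, at a point over $F$, with eigenvalues $e^{2\pi i\theta_l}$.

\subsubsection{} Choose a log resolution of $(\cX,X_0)$ which is an isomorphism away from the $k$ singular points. Let $\sum N_iE_i$ be the total transform of $X_0$, and $\sum(\nu_i-1)E_i$ the relative canonical divisor. We equate the stringy functions of the two pairs in \S\ref{sss:crepant}, and subtract the same equality over $B\setminus\{0\}$. For all integers $\sigma\geq0$ this gives
\begin{equation}\label{eq:mckay}
\sum_{I\neq\emptyset}E(E_I^\circ)\prod_{i\in I}\frac{q-1}{q^{\nu_i+\sigma N_i}-1}
=\frac{q-1}{q^{m(\sigma+c)}-1}\sum_{j=0}^{m-1}q^{j(\sigma+c)}P_j .
\end{equation}
Hence \eqref{eq:mckay} is an identity of rational functions in the variable $q^{-\sigma}$.

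\subsection{Proof of Theorem \ref{thm:A}}

\subsubsection{} At $\sigma=0$, the left side of \eqref{eq:mckay} is $E(X_0)$, because $\cX$ is smooth. Put $u=v=0$. Since $c>0$, only the term $j=0$ survives on the right, and
\[
E(X_0)(0,0)=E(Y_0/G)(0,0)=1 .
\]
Next expand \eqref{eq:mckay} in powers of $q^{-\sigma}$ and compare the linear terms. The exceptional divisors have $N_i\geq2$, so only the smooth locus of $X_0$ contributes on the left. On the right, only $j=m-1$ contributes. We obtain
\begin{equation}\label{eq:count}
E(X_0)-k=\sum_{F}q^{\age(\gamma^{-1},F)+1-c}\,E(F),
\end{equation}
where $F$ runs over the components of $Y_0^G$. These are smooth and projective, and the exponents are nonnegative by \eqref{eq:c}.

Evaluating \eqref{eq:count} at $u=v=0$, we see that $1-k$ is the number of components $F$ with exponent zero. Since $k\geq1$, it follows that $k=1$ and that no exponent is zero.

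Suppose that $c=1$. Then every $F$ has positive age, so $F\neq Y_0$ and $\dim F+\age(\gamma^{-1},F)<n$. The right side of \eqref{eq:count} then has degree less than $2n$, while the left side has degree $2n$. Therefore $c<1$. As the log canonical threshold is $\min(1,\lmin)$, we find $\lmin=c<1$. This proves (1).

\subsubsection{} Let $u,v\to1$ in \eqref{eq:mckay}. By definition, the strata over the singular point contribute $Z_{\mathrm{top}}(\sigma)$. Thus
\[
Z_{\mathrm{top}}(\sigma)+\frac{\chi(X_0)-1}{\sigma+1}=\frac{C}{\sigma+c}
\]
for a constant $C$. The value at $\sigma=0$ shows that $C=c\chi(X_0)$, which is the second formula in (2). Multiplying by $\sigma$ and letting $\sigma\to\infty$, we get
\[
\sum_{E_i\text{ exceptional}}\frac{\chi(E_i^\circ)}{N_i}-1=-(1-c)\chi(X_0).
\]
Recall the distribution relation
\begin{equation}\label{eq:distribution}
\sum_{j=0}^{p-1}\widetilde B_2\Bigl(x+\frac jp\Bigr)=\frac1p\widetilde B_2(px).
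\end{equation}
Together with A'Campo's formula for the monodromy \cite{AC}, it identifies the left side above with $(-1)^n6\mu\beta_f$, see \cite[Proposition 2.3]{BKL2}. This proves (2).

\subsubsection{} By \cite[\S\S 6.3--6.4]{EF}, the existence of the filling gives
\[
0=\kappa_f=\kloc-\frac{\chi(X_t)}{12}\sum_{\lambda_j<1}(1-\lambda_j).
\]
There are at most $h^{n,0}(X_t)=1$ spectral numbers below $1$, so the sum equals $1-c$. Since $\chi(X_t)=\chi(X_0)+(-1)^n\mu$, part (2) yields
\[
(-1)^{n+1}\frac{\kloc}{\mu}=\frac{c-1}{12}+\frac12\beta_f .
\]
Comparison with \eqref{eq:kappa} proves (3). \qed

\section{The variance and the isomonodromic tau function}

In this section we bound the variance of the spectrum by the order of vanishing of the Hessians in a Morsification.

\subsection{A residue inequality}

Let $\varepsilon$ be the coordinate on $\D$. Let $u_1,\dots,u_\mu$ be distinct holomorphic functions on $\D$, and let $A_1,\dots,A_\mu$ be nilpotent matrices of meromorphic functions. On the trivial bundle over $\mathbb P^1_z\times\D$, consider
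\[
\nabla=d-\sum_iA_i\,d\log(z-u_i).
\]
The proof below is a local form of Ohtsuki's residue formula for Chern classes \cite{Oht}.

\begin{proposition}\label{prop:residue}
Suppose that $\nabla$ is flat. Suppose also that it has a regular singularity and quasi-unipotent monodromy on every germ of a curve in $\C\times\D$ not contained in its polar set. Then
\[
\rho:=\res_{\varepsilon=0}\sum_{i<l}\tr(A_iA_l)\,d\log(u_i-u_l)\geq0 .
\]
\end{proposition}

\begin{proof}
Shrink $\D$ so that on $\D^\times$ the $A_i$ are holomorphic and the $u_i$ take distinct values. Blow up $\mathbb P^1\times\D$ at the points where two of the sections $z=u_i$ meet, until the sections are disjoint. The central fiber stays reduced. With these sections and the section $z=\infty$, it forms a simple normal crossings divisor.

Choose $k$ such that the $k$-th powers of the monodromies around the vertical components are unipotent. Let $Z$ be the normalization of our surface in the covering obtained by extracting $k$-th roots of $\varepsilon$ and of all the $z-u_i$, and let $\delta$ be its degree. Locally and up to units, these functions generate the group of monomials in the equations of the branches of the divisor. Hence the covering locally extracts $k$-th roots of these equations. So $Z$ is smooth, and the preimage $\sum D_j$ of the divisor has normal crossings.

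Extend the trivial bundle across the central fiber of $Z$, by taking Deligne's canonical lattice \cite{Del} at its generic points and passing to the reflexive hull. We obtain a vector bundle $\cF$ on which $\nabla$ is logarithmic, and the original frame is a meromorphic frame of $\cF$. The residue $R_j$ along $D_j$ is nilpotent, unless $D_j$ lies over $z=\infty$. The frame makes $\ch_2(\cF)$ a class with compact support. We compute its degree in two ways.

First, filter $\cF$ by the saturations of the subsheaves spanned by the initial segments of the frame. Each graded piece has the form $\mathcal I(\Delta)$, with $\Delta$ a divisor supported on the central fiber and $\mathcal I$ an ideal of finite colength. It contributes $\frac12\Delta^2-\operatorname{colength}\mathcal I$ to $\ch_2$. By Zariski's lemma $\Delta^2\leq0$, so
\begin{equation}\label{eq:bogomolov}
\int_Z\ch_2(\cF)\leq0 .
\end{equation}

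Second, choose a smooth connection $\nabla'$ on $\cF$, compatible with the holomorphic structure and equal to $d$ outside a compact set. Let $\Xi$ be the $(1,1)$-part of its curvature. As currents,
\[
\bar\partial(\nabla'-\nabla)=\Xi-2\pi i\sum_jR_j[D_j].
\]
The form $\Xi$ is $\bar\partial$-closed and has compact support. Hence
\begin{equation}\label{eq:ch2}
\int_Z\ch_2(\cF)=-\frac1{8\pi^2}\int_Z\tr(\Xi\wedge\Xi)=\frac1{4\pi i}\sum_j\int_{D_j}\tr(R_j\Xi).
\end{equation}
A choice of local equation of $D_j$ lets us restrict $\nabla$ to a logarithmic connection $\nabla_j$ on $\cF|_{D_j}$. Another choice changes $\nabla_j$ by a multiple of $R_j$. If $R_j$ is nilpotent, the form
\[
\eta_j=\tr\bigl(R_j(\nabla'-\nabla_j)\bigr)
\]
is therefore well defined on $D_j$. It is smooth at the crossings, because the two residues commute there and so their product has trace zero. We have $d\eta_j=\tr(R_j\Xi)$, and there are three cases.

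If $D_j$ is vertical, it is compact and contributes $0$ to \eqref{eq:ch2}.

If $D_j$ lies over $z=\infty$, we define $\nabla_j$ and $\eta_j$ by means of the equation $z^{-1/k}$. Then $\nabla_j=d$ in the original frame. A logarithmic connection with nilpotent residue and trivial monodromy has no pole. So $\eta_j$ is smooth with compact support, and $D_j$ contributes $0$.

If $D_j$ lies over $z=u_i$, then $R_j=-kA_i$, and outside a compact set
\[
\eta_j=-k\sum_{l\neq i}\tr(A_iA_l)\,d\log(u_i-u_l).
\]
The curves over a given section have total degree $\delta/k$ over $\D$. By Stokes' theorem, the sum in \eqref{eq:ch2} is $-2\pi i\delta\cdot2\rho$. Thus $\int_Z\ch_2(\cF)=-\delta\rho$, and we conclude by \eqref{eq:bogomolov}.
\end{proof}

\subsection{Morsifications}

Let $g\colon(\C^N,0)\to(\C,0)$ have an isolated singularity, and let $M$ be the base of its semiuniversal unfolding.

\subsubsection{} By the work of K.~Saito and M.~Saito, $M$ carries a Frobenius structure whose grading operator $\cV$ is flat, skew-symmetric and semisimple, with eigenvalues $N/2-\lambda_j$ \cite[Theorem 4.2]{Her}. In particular $\tr\cV^2=\mu V_g$. Away from the caustic, let $u_i$ be the critical values, let $\Pi_i$ be the multiplication by the corresponding idempotent, and put $A_i=\cV\Pi_i$. Then $\sum A_i=\cV$. Each $A_i$ has rank at most one and trace zero, so it is nilpotent.

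In a flat frame,
\[
\check\nabla=d-\sum_iA_i\,d\log(z-u_i)
\]
is one of the second structure connections \cite[Chapter 9]{HerBook}. It is a flat meromorphic connection on $\C\times M$, with poles only along the discriminant $\prod(z-u_i)=0$. At a general point of the discriminant, the pole is logarithmic with nilpotent residue. Regularity and quasi-unipotence can both be tested at general points of the polar divisor, by Deligne \cite[II.4.1]{Del} and Kashiwara \cite{Kas}. So $\check\nabla$ has both properties on every germ of a curve not contained in the discriminant.

\subsubsection{} By \cite[Theorem 6.1]{Her}, the form
\[
\vartheta=\sum_{i<l}\tr(A_iA_l)\,d\log(u_i-u_l)
\]
equals $-2\,d\log\tau_I$, where $\tau_I$ is the isomonodromic tau function. Let $\phi$ be a reduced equation of the caustic. Then \cite[Theorems 4.1 and 6.3]{Her} state that
\begin{equation}\label{eq:tau}
\vartheta-\frac1{24}\,d\log\phi\quad\text{is holomorphic on }M.
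\end{equation}

\begin{proposition}\label{prop:morse}
Let $g_\varepsilon$ be a holomorphic deformation of $g$. Suppose that for $\varepsilon\neq0$ it has $\mu$ nondegenerate critical points $x_i$, with distinct critical values $u_i$. If $m>0$ is rational and $u_i=O(|\varepsilon|^m)$ for all $i$, then
\[
12\,m\,\mu V_g\leq\ord_\varepsilon\prod_i\Hess g_\varepsilon(x_i),
\]
where $\Hess$ denotes the Hessian determinant.
\end{proposition}

\begin{proof}
The deformation is induced by an arc in $M$. The product of the Hessians is a holomorphic function on $M$ which vanishes on the caustic. By \eqref{eq:tau}, the residue of $\vartheta$ along the arc is at most $\frac1{24}$ times the order of this function.

After a base change in $\varepsilon$, we may assume that the $u_i$ are single-valued, and that $m$ and the eigenvalues of $m\cV$ are integers. Pull $\check\nabla$ back to the arc, substitute $z=\varepsilon^m\tilde z$, and change the frame by $\varepsilon^{m\cV}$. The result is
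\[
d-\sum_i\tilde A_i\,d\log(\tilde z-\tilde u_i),\qquad
\tilde A_i=\varepsilon^{-m\cV}A_i\,\varepsilon^{m\cV},\quad \tilde u_i=\varepsilon^{-m}u_i .
\]
It satisfies the hypotheses of Proposition \ref{prop:residue}. Since $\sum_{i<l}\tr(A_iA_l)=\frac12\tr\cV^2$, that proposition gives $\res\vartheta\geq\frac m2\mu V_g$.
\end{proof}

\section{Polar curves and spectral invariants}

In this section $g\colon(\C^N,0)\to(\C,0)$ has an isolated singularity of multiplicity at least three, and $N\geq2$. By finite determinacy we may take $g$ to be a polynomial. Let $\mu'$ be the Milnor number of a general hyperplane section, and put $h=\mu'/\mu$. We bound the variance and the Bernoulli sum in terms of $h$.

\subsection{A volume estimate}

The next lemma is a volume version of the inequality $\lmin\leq\lct(\mathfrak m J_g)$, where $\mathfrak m$ is the maximal ideal and $J_g$ the Jacobian ideal. The relation between these two invariants is discussed in \cite{Mus}. We use it only as a tool, and include a proof.

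Recall that the minimal exponent $\widetilde\alpha(\Phi)$ of a singular germ $\Phi$ is the negative of the largest root of $b_\Phi(s)/(s+1)$, where $b_\Phi$ is the Bernstein--Sato polynomial. It equals $\lmin$ for an isolated singularity. It does not increase under restriction to a smooth subvariety \cite[Theorem E]{MP}.

\begin{lemma}\label{lem:volume}
Let $\theta,\theta'>0$ and $0<a<\lmin(g)$. Then, as $\varepsilon\to0^+$,
\[
\vol\bigl\{x:\ |x|\leq\varepsilon^{\theta},\ |\nabla g(x)|\leq\varepsilon^{\theta'}\bigr\}=O\bigl(\varepsilon^{2a(\theta+\theta')}\bigr).
\]
\end{lemma}

\begin{proof}
Take integers $0<p,q<k$ with $p+q>k$, and put
\[
v(R)=\vol\bigl\{|x|\leq R^{-p/k},\ |\nabla g|\leq R^{-q/k}\bigr\}.
\]
It suffices to prove that $v(R)=O(R^{-2a+2/k})$ for all $a<\lmin$. Indeed, we may normalize $\theta+\theta'=1$, and take $k$ large and $(p/k,q/k)$ close to $(\theta,\theta')$.

Introduce variables $\xi,\eta\in\C^N$ and $w,\zeta\in\C$, and the polynomial
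\[
\Phi=g(x)+w^{k-p}\,\xi\cdot x+w^{k-q}\,\eta\cdot\nabla g(x)+w^k\zeta .
\]
It restricts to $g$, so $\widetilde\alpha(\Phi)\geq\lmin$ at the origin. We estimate an oscillatory integral with phase $\Phi$ from below and from above.

Let $\chi(x,w)\geq0$ be a cutoff function with small support, equal to $1$ near $0$. Let $\psi_0(\xi,\eta,\zeta)$ be a real test function with small support, such that $\widehat\psi_0\geq0$ everywhere and $\widehat\psi_0>0$ on the product of the unit balls. Let $\psi=(-\Delta_\zeta)^K\psi_0$, with $K$ to be chosen. For $\tau\in\C$ put
\begin{align*}
I(\tau)&=\int e^{i\re(\tau\Phi)}\chi\psi\\
&=\int e^{i\re(\tau g)}\,\chi\,|\tau w^k|^{2K}\,
\widehat\psi_0\bigl(\tau w^{k-p}x,\ \tau w^{k-q}\nabla g,\ \tau w^k\bigr)\,dx\,dw ,
\end{align*}
all measures being Lebesgue measures.

Fix a small $\delta>0$ and take $K\geq N/\delta$. Consider the region where $|\tau w^k|\geq|\tau|^{-\delta}$ and the three arguments of $\widehat\psi_0$ have norm at most $|\tau|^\delta$. Outside it, the last integrand is $O(|\tau|^{-2N})$. Inside it, the Bochnak--\L ojasiewicz inequality $|g|\leq C|x|\,|\nabla g|$ gives
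\[
|\tau g|\leq C|\tau|^{2\delta-1+(1+\delta)(2k-p-q)/k}.
\]
For $\delta$ small this tends to $0$, because $p+q>k$. So $\cos\re(\tau g)\geq\frac12$ on the region when $|\tau|$ is large. Keeping only the points with $\frac12\leq|\tau w^k|\leq1$ and $x$ in the set defining $v(|\tau|)$, we find constants $C_1,C_2>0$ such that
\begin{equation}\label{eq:lower}
\re I(\tau)+C_1|\tau|^{-2N}\geq C_2|\tau|^{-2/k}v(|\tau|)\qquad\text{for }|\tau|\geq1 .
\end{equation}

For small $s>0$, the Fourier transform of $|\tau|^{2s-2}$ gives
\begin{equation}\label{eq:mellin}
\int_\C|\tau|^{2s-2}\re I(\tau)\,d\tau=\pi4^s\frac{\Gamma(s)}{\Gamma(1-s)}\int|\Phi|^{-2s}\chi\psi .
\end{equation}
To justify this, insert a Gaussian factor in $\tau$ and let it tend to $1$. On the right use dominated convergence. On the left use \eqref{eq:lower} and monotone convergence, which also shows that the integral converges.

Applying Bernstein's functional equation $l$ times, we see that
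\[
\prod_{j=0}^{l-1}b_\Phi(j-s)\cdot\int|\Phi|^{-2s}\chi\psi
\]
is holomorphic for $\re s<l/2$. The zeros of $1/\Gamma(1-s)$ cancel the poles due to the trivial factor $s+1$ of $b_\Phi$. Hence the right side of \eqref{eq:mellin} is holomorphic for $0<\re s<\lmin$. By Landau's theorem on Mellin transforms of nonnegative functions, applied to the left side of \eqref{eq:lower},
\[
\int_1^\infty R^{2a-1-2/k}\,v(R)\,dR<\infty\qquad\text{for all }a<\lmin .
\]
Since $v$ is decreasing, $v(R)=O(R^{-2a+2/k})$.
\end{proof}

\subsection{The variance}

For a general $y\in\C^N$, the polar curve $\Gamma=(\nabla g)^{-1}(\C y)$ is reduced. By Teissier \cite{Tei1,Tei3}, it has multiplicity $\mu'$. Its intersection numbers with $\{y\cdot x=0\}$ and $\{g=0\}$ are $\mu'$ and $\mu+\mu'$.

\begin{proposition}\label{prop:variance}
We have $N-12V_g>\max\bigl\{(1+h)\lmin(g),\ Nh\bigr\}$.
\end{proposition}

\begin{proof}
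We use the deformation $g_\varepsilon=g-\varepsilon\,y\cdot x$ for a general $y$. Its critical points $x_i(\varepsilon y)$ are the branches of the inverse of the finite map $\nabla g$. The gradient of the critical value $u_i$ with respect to $\varepsilon y$ is $-x_i$, so the $u_i$ are distinct.

Blow up the origin in the target of $\nabla g$. Near a general point of the exceptional divisor, the $x_i$ are ramified only along that divisor. Hence there are rational numbers $h_i>0$ and $d_i$ such that
\[
|x_i(\varepsilon y')|\asymp\varepsilon^{h_i},\qquad|\Hess g(x_i(\varepsilon y'))|\asymp\varepsilon^{d_i}
\]
as $\varepsilon\to0^+$, uniformly for $y'$ in a small ball $U$ around $y$. The sum $\sum h_i$ is the multiplicity $\mu'$ of $\Gamma$.

By change of variables, the set $x_i(\varepsilon U)$ has volume $\asymp\varepsilon^{2(N-d_i)}$. On this set $|x|=O(\varepsilon^{h_i})$ and $|\nabla g|=O(\varepsilon)$. Lemma \ref{lem:volume}, and comparison with the volume of a ball, give
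\[
N-d_i\geq(1+h_i)\lmin,\qquad N-d_i\geq Nh_i .
\]
Finally $u_i=O(\varepsilon^{1+h_i})$, by the Bochnak--\L ojasiewicz inequality. So Proposition \ref{prop:morse} applies with some $m>1$. Since $\lmin\leq N/3$, we have $V_g>0$, and therefore $12\mu V_g<\sum d_i$. We conclude by averaging over $i$.
\end{proof}

\subsection{The Bernoulli sum}

Adding squares shifts the spectrum by multiples of $\frac12$. For $e\in\{0,\frac12\}$ we therefore put
\[
b_e(g)=6\sum_j\widetilde B_2(\lambda_j+e).
\]
This only depends on the eigenvalues of the monodromy.

\begin{proposition}\label{prop:beta}
We have $-\mu'/2\leq b_e(g)\leq2\mu'/3$.
\end{proposition}

\begin{proof}
Let $\ell=y\cdot x$ be general, and let $g'$ be the restriction of $g$ to $\ell=0$. Let $M_g\supset M_{g'}$ be the Milnor fibers. There is a monodromy-equivariant exact sequence
\[
0\to H_{N-1}(M_g)\to H_{N-1}(M_g,M_{g'})\to\widetilde H_{N-2}(M_{g'})\to0 .
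\]
The middle term has a basis of thimbles, indexed by the $\mu+\mu'$ points of $\Gamma\cap\{g=t\}$. At these points $\ell$ has Puiseux expansions $at^{1/m}+\cdots$ with $a\neq0$. Here $m\geq3$, because $g$ has multiplicity at least three and $\Gamma$ is transverse to $\ell=0$. If $n_m$ is the number of points with exponent $1/m$, then
\[
\sum_mn_m=\mu+\mu',\qquad\sum_m\frac{n_m}m=\mu' .
\]
In particular $\mu'\leq\mu/2$.

We now use L\^e's carrousel \cite{Le}. The monodromy preserves the filtration of $H_{N-1}(M_g,M_{g'})$ given by concentric discs in the $\ell$-plane. Its graded pieces have dimensions $n_m$. Write $m=p/q$ in lowest terms. On the corresponding annulus, the monodromy covers the rotation by $2\pi q/p$, outside small discs around the points $at^{1/m}$. Cut the annulus into $p$ equal sectors, along rays that avoid these discs. The graded piece is then a direct sum of $p$ subspaces, which are permuted cyclically. So its eigenvalues form $n_m/p$ cosets of the group of $p$-th roots of unity.

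The function $6\widetilde B_2$ takes values in $[-\frac12,1]$, and $p\geq m\geq3$. By \eqref{eq:distribution}, each coset contributes a number in $[-\frac16,\frac13]$ to $b_e(g)+b_e(g')$. There are at most $\sum n_m/m=\mu'$ cosets, so
\begin{equation}\label{eq:recursion}
-\frac{\mu'}6\leq b_e(g)+b_e(g')\leq\frac{\mu'}3 .
\end{equation}

It remains to show that $|b_e(g')|\leq\mu'/3$. We prove by induction on the number of variables that $|b_e|\leq\mu/3$ for all isolated singularities of multiplicity at least three. For $x^d$ with $d\geq3$, we have $\mu=d-1$ and $b_0=\frac1d-1$. Moreover $b_{1/2}=\frac12+\frac1d$ for even $d$, and $b_{1/2}=\frac12-\frac1{2d}$ for odd $d$. So the claim holds in one variable. If it holds for $g'$, then \eqref{eq:recursion} gives the inequalities of the proposition for $g$. They imply the claim for $g$, since $\mu'\leq\mu/2$.
\end{proof}

\section{Positivity of the local coefficient}

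In this section we prove Theorem \ref{thm:B}. By the splitting lemma, we can write $f=g+z_1^2+\dots+z_r^2$, where $g$ has multiplicity at least three in $N=n+1-r$ variables. If $N\leq1$, then $f$ is of type $A_k$, and the sign is given by the table in \cite[\S 7.2]{EF}. We assume that $N\geq2$, and write $h=\mu'(g)/\mu$.

The spectrum of $f$ is that of $g$ shifted by $r/2$. Thus $V_f=V_g$, and Proposition \ref{prop:beta} gives $12\beta_f\geq-h$. Put $K=(-1)^{n+1}\kloc/\mu$. By \eqref{eq:kappa},
\begin{equation}\label{eq:K}
24K\geq(r-2)+(N-12V_g)-h .
\end{equation}

\subsection{The unconditional cases}

If $r\geq2$, then \eqref{eq:K} and Proposition \ref{prop:variance} give $24K>(N-1)h>0$. This proves case (3).

In cases (1) and (2) we may now assume that $r\leq1$. In both, the hypothesis implies
\[
\lmin(g)=\lmin(f)-\frac r2\geq2-r\geq1 .
\]
By \eqref{eq:K} and Proposition \ref{prop:variance},
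\[
24K>\bigl(\lmin(g)+r-2\bigr)+\bigl(\lmin(g)-1\bigr)h\geq0 .
\]

\subsection{Singularities satisfying Hertling's inequality}

For case (4), we use three known inequalities:
\[
\mu'(g)^N\leq\mu^{N-1},\qquad
\mu\geq\Bigl(\frac{n+1}{\lct(J_f)}\Bigr)^{n+1},\qquad
\lmin(f)\geq\lct\bigl((f)+J_f^2\bigr).
\]
They are due to Teissier \cite{Tei2}, de Fernex--Ein--Musta\c t\u a \cite{dFEM} and Cluckers--Musta\c t\u a \cite{CM}, respectively. The last one implies $\lct(J_f)\leq2\lmin(f)$. Hence
\[
h\leq\mu^{-1/N}\leq\mu^{-1/(n+1)}\leq\frac{2\lmin(f)}{n+1}.
\]
Inserting this and \eqref{eq:hertling} into \eqref{eq:K}, we find
\[
12K\geq\lmin(f)-1-\frac h2\geq\frac n{n+1}\,\lmin(f)-1 .
\]
This is positive for $\lmin(f)>1+1/n$, which completes the proof of Theorem \ref{thm:B}. \qed

\end{document}
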